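# Maximum likelihood degrees of arbitrary and higher Lawrence lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brysiewicz and Maraj computed the maximum likelihood (ML) degree of the Lawrence lift of a totally unimodular matrix with even circuits. We compute it for every integer matrix and show that their hypotheses are necessary for their formula. We then treat the higher Lawrence lifts, which they left open. For a homogeneous matrix, the ML degree of the $k$-th lift is, up to sign, the $k$-th moment of the ML degrees of the scalings of the original toric variety, taken with respect to the Euler characteristic. We find the exact growth in $k$ of the degree and the ML degree. We also obtain closed formulas for no-three-way interaction models with no binary variable. For example, the $3\times3\times3$ model has ML degree $511$.

## 1. Introduction

Let $A$ be an integer matrix of rank $r\ge1$ with columns $a_1,\dots,a_n$. Put $G=(\mathbb C^*)^n$, and let $X_A=\{(t^{a_1},\dots,t^{a_n})\}\subseteq G$ be the associated subtorus. The quotient
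$$\pi:G\to Q=G/X_A$$
is a torus of dimension $m=n-r$ with character lattice $\ker_{\mathbb Z}A$. Call $A$ *homogeneous* if its row span contains $(1,\dots,1)$. The letter $\sigma$ always denotes the sum of all coordinates.

The *$k$-th Lawrence lift* of $A$ [SS] consists of $k$ diagonal copies of $A$ above the block row $(I_n\ \cdots\ I_n)$. Its toric variety is
$$X_k=\{(x_1,\dots,x_k)\in G^k:\pi(x_1)=\dots=\pi(x_k)\},\qquad \dim X_k=m+kr .$$
Write $\deg_k(A)$ and $\operatorname{ml}_k(A)$ for its degree and ML degree. Both equal $1$ for $k=1$. The ordinary Lawrence lift is the case $k=2$. If $A$ is the incidence matrix of the complete bipartite graph $K_{a,b}$, then $X_k$ is the no-three-way interaction model $M_{a,b,k}$, which is symmetric in $a,b,k$.

### Previous results

Let $\tau$ be the Tutte polynomial of the column matroid of $A$. Brysiewicz and Maraj [BM] proved that

- $\deg_2(A)=\tau(1,1)$ if $A$ is totally unimodular (see also [Da]);
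- $\operatorname{ml}_2(A)=\tau(1,0)$ if, in addition, all circuits of $A$ are even.

This settles $M_{a,b,2}$. For $k\ge3$ they report the value $\deg M_{3,3,3}=2457$ and leave the models with no binary variable to future work. I know of no later extension of their ML degree formula.

A separate line of work studies how the ML degree of a scaled toric variety $cX_A$ depends on $c\in G$ [ABB, CHKO, TW]. Theorem 3 connects the two problems.

### New results

If $S\subseteq[n]$ is spanning, that is, of rank $r$, let $\iota(S)=[\mathbb ZA:\mathbb ZA_S]$. Call an integer relation $\sum v_ia_i=0$ *even* if $\sum v_i$ is even. Call a set $S$ *even* if all integer relations supported in $S$ are even. A *circuit* is a primitive relation of minimal support. For totally unimodular matrices, our even circuits are those of [BM].

**Theorem 1.** For every integer matrix $A$,
$$\operatorname{ml}_2(A)=\sum_{S\text{ spanning and even}}(-1)^{|S|-r}\iota(S),\qquad \deg_2(A)=\sum_{B\text{ basis}}\iota(B).$$

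The degree formula is included for completeness. It also follows from the Cayley trick [HRS].

**Corollary 2.** Suppose $A$ has no zero column. Then $\tau(1,0)\le \operatorname{ml}_2(A)\le\deg_2(A)$, and:

1. $\operatorname{ml}_2(A)=\tau(1,0)$ if and only if $X_A=X_{A'}$ for a totally unimodular matrix $A'$ with only even circuits.
2. $\operatorname{ml}_2(A)=\deg_2(A)$ if and only if no circuit is even.
3. $\operatorname{ml}_2(A)=1$ if and only if the columns are linearly independent after removing repetitions up to sign.

For the higher lifts, define for $z\in Q$ and $s\in\mathbb C$
$$\phi_z(s)=(-1)^{r-1}\chi\big(\pi^{-1}(z)\cap\{\sigma=s\}\big).$$
Let $\mu(z)$ be the value of $\phi_z$ at generic $s$, and put $\nu_z=\mu(z)-\phi_z$. The function $\nu_z$ has finite support in $\mathbb C$. Let $\nu_z^{*k}$ be its $k$-fold additive convolution.

**Theorem 3.** For every integer matrix $A$ and every $k\ge1$,
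$$\operatorname{ml}_k(A)=(-1)^m\int_Q\big(\mu(z)^k-\nu_z^{*k}(1)\big)\,d\chi(z).\tag{1}$$
If $A$ is homogeneous and $D=\deg X_A$, then $\mu(\pi(c))=\operatorname{mldeg}(cX_A)$ and
$$\operatorname{ml}_k(A)=(-1)^m\int_Q\mu^k\,d\chi=\sum_{j=1}^D w_j\,j^k,\qquad w_j=(-1)^m\chi(\mu^{-1}(j)).\tag{2}$$
If moreover the columns are distinct, then $w_D\ge1$, so $\operatorname{ml}_k(A)\sim w_DD^k$ as $k\to\infty$.

Let $\Sigma_A$ be the secondary polytope of $A$. We write $\operatorname{Vol}$ for normalized lattice volume, taken for $\Sigma_A$ with respect to $\ker_{\mathbb Z}A$.

**Theorem 4.** Let $A$ be homogeneous with distinct columns and $m\ge1$. There are nonnegative integers $e_1,\dots,e_m$, with $e_1=1$ and $e_m=\operatorname{Vol}(\Sigma_A)$, such that for all $k\ge1$
$$\deg_k(A)=\sum_{j=1}^m e_j\binom kj D^{k-j}.$$
Consequently $\operatorname{ml}_k(A)/\deg_k(A)$ is asymptotic to a positive constant times $k^{-m}$.

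**Theorem 5.** For all $k\ge1$,
$$\begin{aligned}
\operatorname{mldeg}M_{3,3,k}={}&26\cdot6^k-60\cdot5^k+36\cdot4^k+6\cdot3^k-9\cdot2^k+1,\\
\operatorname{mldeg}M_{3,4,k}={}&1272\cdot10^k-4224\cdot9^k+4878\cdot8^k-2088\cdot7^k+252\cdot6^k\\
&-288\cdot5^k+204\cdot4^k+14\cdot3^k-21\cdot2^k+1,\\
\deg M_{3,3,k}={}&k\,6^{k-1}+69\tbinom k2 6^{k-2}+1107\tbinom k3 6^{k-3}+4683\tbinom k4 6^{k-4}.
\end{aligned}$$

Thus $M_{3,3,3}$, $M_{3,3,4}$ and $M_{3,4,4}$ have ML degrees $511$, $5755$ and $172951$. No proof below relies on machine computation. For general $M_{a,b,k}$ we obtain the form of the answer and its asymptotics (§6), but no closed expression for the coefficients.

## 2. Tools

**(T1) Euler calculus** [Vi]. The Euler characteristic is additive on complex constructible sets, and it vanishes on tori of positive dimension. For a constructible function $f$, set $\int f\,d\chi=\sum_j j\,\chi(f^{-1}(j))$. Integration along the fibres of a morphism preserves constructibility and satisfies Fubini's theorem.

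**(T2) Huh's theorem** [Hu, Theorem 1]. Let $C$ be a homogeneous matrix and $W=cX_C$. The ML degree of $W$ is the number of $x\in W$ with $Cx=Cu$, for generic $u$. Equivalently, it is the number of critical points of $x^u$ on the smooth very affine variety $W\cap\{\sigma=1\}$. It satisfies
$$\operatorname{mldeg}W=(-1)^{\dim W-1}\chi(W\cap\{\sigma=1\}).$$

**(T3) Scalings** [HS, Theorem 3.2], [ABB, main theorem]. For homogeneous $A$ we have $\operatorname{mldeg}(cX_A)\le\deg X_A$, with equality for generic $c$. If the columns are distinct, equality holds exactly when the principal $A$-determinant $E_A(c)$ is nonzero.

**(T4) Secondary polytopes** [GKZ, Theorems 7.1.7, 8.3.1, 10.1.4]. Let $A$ be homogeneous with distinct columns. Then $\Sigma_A$ is an $m$-dimensional polytope parallel to $\ker A$. It is the Newton polytope of $E_A$. It is also the weight polytope of the $A$-resultant, which is the Chow form of $\overline{X_A}\subseteq\mathbb P^{n-1}$.

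**(T5) Generic translates.** Let $f_1,\dots,f_d$ be nonzero Laurent polynomials on a $d$-dimensional torus, and let $g_1,\dots,g_d$ be generic points of that torus. Then the number of common zeros of the $f_i(g_ix)$, with multiplicity, is the normalized mixed volume of the Newton polytopes. This follows from Bernstein's theorem [Be]. Indeed, each facial system consists of $d$ generic translates of (possibly empty) hypersurfaces in a quotient torus of dimension less than $d$, so it has no solution.

We also use the elementary identity
$$\chi\Big\{x\in(\mathbb C^*)^n:\sum b_ix_i=1\Big\}=\begin{cases}(-1)^{n-1}&\text{if all }b_i\ne0,\\0&\text{otherwise.}\end{cases}\tag{3}$$
In the first case, eliminate $x_n$ and use induction. In the second, the set is empty or has a factor $\mathbb C^*$.

## 3. The ordinary Lawrence lift

The proof combines a fibration argument, used in [CHKO] for Segre varieties, with the standard inclusion–exclusion for toric arrangements (compare [Mo]).

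**Proof of Theorem 1.** Let $T=\operatorname{Hom}(\mathbb ZA,\mathbb C^*)\cong X_A$. Every scaling of $X_2$ has the form
$$W_c=\{(x_i,\ c_it^{a_i}x_i)_{i\le n}:x\in G,\ t\in T\}\cong G\times T$$
for some $c\in G$. On $W_c$ we have $\sigma=\sum_i(1+c_it^{a_i})x_i$. Put $H_i=\{t\in T:c_it^{a_i}=-1\}$ and $H_S=\bigcap_{i\in S}H_i$. Project to $T$ and apply (3) and (T2):
$$\operatorname{mldeg}W_c=(-1)^r\chi\Big(T\setminus\bigcup_iH_i\Big)=\sum_{S\subseteq[n]}(-1)^{|S|-r}\chi(H_S).\tag{4}$$

A character of a sublattice extends to the whole lattice. Hence $H_S\neq\emptyset$ if and only if $\prod(-c_i)^{v_i}=1$ for every integer relation $v$ supported in $S$. In that case $H_S$ is a coset of $\operatorname{Hom}(\mathbb ZA/\mathbb ZA_S,\mathbb C^*)$. It then consists of $\iota(S)$ points if $S$ is spanning, and it has Euler characteristic $0$ otherwise.

For $c=(1,\dots,1)$, the nonempty $H_S$ are those with $S$ even. This gives the first formula. For generic $c$, they are those with $S$ independent. By (T3), this gives the second. ∎

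**Proof of Corollary 2.** Take $c=(1,\dots,1)$ and fix any total order on $[n]$. An element $e\notin B$ is *active* for a basis $B$ if it is the least element of the circuit supported in $B\cup e$. For any matroid of rank $r$, the number $\tau(1,0)=\sum_{S\text{ spanning}}(-1)^{|S|-r}$ counts the bases with no active element.

For $p\in T$ let $I_p=\{i:p\in H_i\}$. Regroup (4) by points and apply this fact to the restriction of the matroid to each spanning $I_p$:
$$\operatorname{ml}_2(A)=\sum_p\ \sum_{S\subseteq I_p\text{ spanning}}(-1)^{|S|-r}=\sum_{B\text{ basis}}n(B),\qquad n(B)=\Big|H_B\setminus\bigcup_{e\text{ active}}H_e\Big|.$$
Here $0\le n(B)\le\iota(B)$, and $n(B)=\iota(B)$ if $B$ has no active element. This proves both inequalities.

We now choose the order in two ways. Since no column is zero, every fundamental circuit of a basis $B$ meets $B$.

- Given a basis $B$, put its elements first. Then $B$ has no active element. So $\iota(B)>1$ forces $\operatorname{ml}_2>\tau(1,0)$.
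- Given a circuit $v$, choose $e\in\operatorname{supp}v$ and a basis $B\supseteq\operatorname{supp}v\setminus e$. Put $e$ first and $B$ next. Then $e$ is the only active element for $B$, and $H_B\cap H_e\ne\emptyset$ exactly when $v$ is even. If $v$ is odd, then $n(B)>0$, so $\operatorname{ml}_2>\tau(1,0)$. If $v$ is even, then $n(B)<\iota(B)$, so $\operatorname{ml}_2<\deg_2$.

Thus $\operatorname{ml}_2=\tau(1,0)$ implies that all circuits are even and all bases generate $\mathbb ZA$. Writing the columns in the coordinates of one basis then gives the totally unimodular matrix $A'$. The converse is the theorem of [BM]. This proves part 1.

If no circuit is even, then every even set is independent, so the two sums in Theorem 1 agree. This completes part 2.

Finally, $\tau(1,0)\ge1$, with equality exactly when all circuits have size two [BM]. Parallel columns of a totally unimodular matrix agree up to sign. So part 3 follows from part 1. ∎

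**Example (Bradley–Terry model).** Let the columns of $A$ be the differences $\varepsilon_i-\varepsilon_j$ of unit vectors, for $1\le i<j\le q$. For $q\ge3$ there are odd circuits. The spanning even sets are the connected bipartite graphs on $[q]$, and all have $\iota=1$.

Let $b_q$ be their total weight, where a graph has weight $(-1)^{\#\text{edges}}$. The properly $2$-coloured graphs on $[q]$ have total weight $2$ for $q\ge1$. Hence $\exp(2\sum b_qx^q/q!)=2e^x-1$. Since $\operatorname{ml}_2=(-1)^{q-1}b_q$, we get
$$\sum_{q\ge1}\operatorname{ml}_2\,\frac{x^{q-1}}{(q-1)!}=\frac1{2-e^x}.$$
So for $q=2,3,4,5,\dots$ the ML degrees are the ordered Bell numbers $1,3,13,75,\dots$.

## 4. ML degrees of higher lifts

**Proof of (1) and (2).** The function $(z,s)\mapsto\phi_z(s)$ is constructible by (T1). So is $\mu$, because $\mu(z)=j$ means that the fibre of $\{\phi=j\}$ over $z$ is one-dimensional. We have
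$$\int_{\mathbb C}\phi_z\,d\chi=\pm\chi(\pi^{-1}(z))=0\qquad\text{and}\qquad\chi(\mathbb C)=1 .$$
Therefore
$$\sum_s\nu_z(s)=\mu(z).\tag{5}$$

Constructible functions on $\mathbb C$ form a commutative ring under the convolution
$$(f*g)(s)=\int f(y)\,g(s-y)\,d\chi(y).$$
The constant function $\mathbf 1$ satisfies $\mathbf 1*f=(\int f\,d\chi)\,\mathbf 1$. In particular $\mathbf 1*\mathbf 1=\mathbf 1$ and $\mathbf 1*\phi_z=0$. Raising $\nu_z=\mu(z)\mathbf 1-\phi_z$ to the $k$-th power therefore gives
$$\nu_z^{*k}=\mu(z)^k\,\mathbf 1+(-1)^k\phi_z^{*k}.$$

The fibre of $X_k\cap\{\sigma=1\}\to Q$ over $z$ is
$$\{(x_1,\dots,x_k)\in\pi^{-1}(z)^k:\ \sigma(x_1)+\dots+\sigma(x_k)=1\}.$$
By Fubini's theorem, its Euler characteristic is
$$(-1)^{k(r-1)}\phi_z^{*k}(1)=(-1)^{kr}\big(\nu_z^{*k}(1)-\mu(z)^k\big).$$
Integrate over $Q$ and multiply by the sign $(-1)^{m+kr-1}$ from (T2). This gives (1).

If $A$ is homogeneous, then $\pi^{-1}(z)$ is stable under scalars. So $\phi_z$ is constant on $\mathbb C^*$, and by (T2) its value there is $\operatorname{mldeg}\pi^{-1}(z)$. Hence $\nu_z$ is supported at $0$, and $\nu_z^{*k}(1)=0$. Since $0\le\mu\le D$ by (T3), formula (2) follows. ∎

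**Proof that $w_D\ge1$.** Divide $E_A$ by one of its monomials to obtain a Laurent polynomial $E=\sum_b\gamma_bz^b$ on $Q$, with all $\gamma_b\neq0$. By (T3), $\mu^{-1}(D)=\{E\ne0\}$. By (T4), the vectors $\hat b=(1,b)$ have rank $m+1$.

Hence $(y,z)\mapsto(\gamma_b\,y\,z^b)_b$ is a finite covering from $\mathbb C^*\times Q$ onto a scaled toric variety $W$. The preimage of $W\cap\{\sigma=1\}$ is $\{yE=1\}\cong\{E\neq0\}$. By (T2), $w_D$ is the degree of the covering times $\operatorname{mldeg}W$.

It remains to show that $\operatorname{mldeg}W\ge1$. This means that the map $(y,z)\mapsto\sum_b\gamma_b\,y\,z^b\,\hat b$ is dominant. By the Cauchy–Binet formula, its logarithmic Jacobian determinant is
$$\sum_{B}\det(\hat b:b\in B)^2\prod_{b\in B}\gamma_b\,y\,z^b,$$
where $B$ runs over the bases of the matroid of the vectors $\hat b$. Weight the exponents $b$ by a linear functional that takes distinct values on them. A matroid with distinct weights has a unique basis of minimum weight. The term of that basis cannot cancel, so the Jacobian is not identically zero. ∎

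Without homogeneity, the second term in (1) matters. For a single circuit it can be evaluated exactly.

**Proposition 6.** Suppose the columns of $A$ are distinct and nonzero, and $\ker_{\mathbb Z}A=\mathbb Zv$ with all $v_i\ne0$. Choose the sign of $v$ so that $h=\sum v_i\ge0$, and put $D=\sum_{v_i>0}v_i$. Then
$$\operatorname{ml}_k(A)=\begin{cases}D^k-(D-1)^k&\text{if }h=0,\\ (D^k-Z_k)/h&\text{if }h>0.\end{cases}$$
Here $\rho_1,\dots,\rho_D$ is the list of the $h$-th roots of unity followed by $D-h$ zeros, and $Z_k$ is the number of $(i_1,\dots,i_k)\in[D]^k$ with $\rho_{i_1}+\dots+\rho_{i_k}=0$.

*Proof.* We have $Q=\mathbb C^*$ and $\pi(c)=c^v$.

Let $h=0$. Then $\deg X_A=D$, and $E_A$ vanishes at exactly one point $z_0$ of $Q$ (see [GKZ, Proposition 9.1.8] and [ABB, §3.1]). By (2), $\operatorname{ml}_k=D^k-\mu(z_0)^k$. Since $\operatorname{ml}_1=1$, we get $\mu(z_0)=D-1$.

Let $h>0$. The matrix $\hat A$ with columns $(1,0),(1,a_1),\dots,(1,a_n)$ is homogeneous, with kernel generated by $(-h,v)$. Let $s\ne0$ and $z=c^v$. By (T2), the scaling of $X_{\hat A}$ by $(-s,c)$ has ML degree
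$$(-1)^r\chi\Big\{t\in T:\sum c_it^{a_i}\ne s\Big\}=\phi_z(s).$$
By the first case there is a constant $\kappa\neq0$ such that this number is $D-1$ if $s^h=\kappa z$, and $D$ otherwise. So $\mu\equiv D$ and $\int_Q\mu^k\,d\chi=0$.

Write $\kappa z=\lambda^h$. By (5), $\nu_z$ is the sum of the unit masses at $\lambda\rho_1,\dots,\lambda\rho_D$. Each tuple with nonzero sum contributes to $\nu_z^{*k}(1)$ for exactly one $\lambda$. The map $\lambda\mapsto z$ is $h$-to-one, so (1) gives the claim. ∎

For $k=2$, the parity condition of [BM] thus records whether $-1$ is an $h$-th root of unity. The proposition also shows that $\operatorname{ml}_3$ is not a matroid invariant, even under the hypotheses of [BM]. The orientations of a $4$-cycle with $v=(1,1,-1,-1)$ and $v=(1,1,1,1)$ give $\operatorname{ml}_3=7$ and $\operatorname{ml}_3=16$.

## 5. Degrees of higher lifts

Let $A$ be as in Theorem 4. Let $\mathbb T=G/\mathbb C^*$ be the dense torus of $\mathbb P^{n-1}$. The map $\pi$ descends to $\mathbb T\to Q$.

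**Lemma 7.** Let $L\subset\mathbb P^{n-1}$ be a generic linear space of dimension $m-1$. Then $\pi$ maps $L\cap\mathbb T$ birationally to a hypersurface of $Q$ whose reduced equation has Newton polytope $\Sigma_A$, up to translation.

*Proof.* In the Grassmannian $\mathrm{Gr}$ of $(m-1)$-planes, the $A$-resultant $R_A$ is a reduced equation for the hypersurface of planes meeting $\overline{X_A}$. Outside a subset of codimension at least two in $\mathrm{Gr}$, this hypersurface is smooth, and each of its planes meets $\overline{X_A}$ in a single point, which lies in $\mathbb T$.

Let $L$ have equations $\sum_j c_{ij}x_j=0$ for $i\le r$. Evaluating $R_A$ on $g^{-1}L$ gives the polynomial $R_L(g)=R_A((c_{ij}g_j))$. For generic $L$, its Newton polytope is $\Sigma_A$ by (T4).

The map $G\times\mathrm{Gr}\to\mathrm{Gr}$, $(g,L)\mapsto g^{-1}L$, is smooth. Pull back the hypersurface and the exceptional subset along it, and apply generic smoothness to the second projection. For generic $L$, we find that $R_L$ defines a reduced hypersurface in $G$. At a general point $g$ of each of its components, $L\cap g\overline{X_A}$ is a single point of $\mathbb T$. This says that the fibre of $L\cap\mathbb T\to Q$ over $\pi(g)$ is a single point. Conversely, $R_L(g)=0$ whenever that fibre is nonempty. ∎

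**Proof of Theorem 4.** The variety $X_k$ is stable under scaling each block $x_j$ separately. Let $Y_k\subseteq\mathbb T^k$ be its image, which has codimension $(k-1)m$. The degree of $X_k$ is the sum of the multidegrees of $\overline{Y_k}\subseteq(\mathbb P^{n-1})^k$ [MS, Chapter 8]. Thus
$$\deg_k(A)=\sum_{i_1+\dots+i_k=m}N(i_1,\dots,i_k),\qquad N(i_1,\dots,i_k)=\big|Y_k\cap(L_1\times\dots\times L_k)\big|,$$
where $L_j$ is a generic linear space of dimension $m-i_j\in\{0,\dots,n-1\}$. Here we use Kleiman's transversality theorem [Kl]: the intersections with $\overline{Y_k}$ are finite, reduced, and contained in $\mathbb T^k$.

The function $N$ is symmetric. It has two further properties.

- If some $i_j<0$, then $N=0$. Indeed, every nonempty fibre of $L_j\cap\mathbb T\to Q$ is infinite, so a finite intersection must be empty.
- $N(i_1,\dots,i_{k-1},0)=D\cdot N(i_1,\dots,i_{k-1})$. Indeed, a generic $m$-plane meets each of finitely many given fibres of $\pi$ in $D$ points.

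The formula of the theorem follows, with
$$e_j=\sum_{i_1+\dots+i_j=m,\ \text{all } i_l\ge1}N(i_1,\dots,i_j).\tag{6}$$
Clearly $e_1=N(m)=1$.

To compute $e_m=N(1,\dots,1)$, translate each $L_j$ by a generic element of $G$. By Kleiman's theorem on $Q$, the $m$ hypersurfaces from Lemma 7 meet transversally. They meet only at points with exactly one preimage in each $L_j$. So $e_m=\operatorname{Vol}(\Sigma_A)$ by (T5). This is positive by (T4), and the last assertion follows from Theorem 3. ∎

## 6. No-three-way interaction models

Let $A$ be the incidence matrix of $K_{a,b}$. Then $Q$ is the space of $a\times b$ matrices $c$ with nonzero entries, modulo row and column scaling. We have $m=(a-1)(b-1)$ and $D=\binom{a+b-2}{a-1}$.

By [CHKO, Theorem 1.3], $\mu(c)$ is the beta invariant of the matroid of $(I_a\mid c)$. Let $Q_{\mathsf M}\subseteq Q$ be the locus where this matroid is $\mathsf M$. Theorem 3 gives
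$$\operatorname{mldeg}M_{a,b,k}=(-1)^m\sum_{\mathsf M}\chi(Q_{\mathsf M})\,\beta(\mathsf M)^k .$$

Here $E_A$ is the product of all minors of $c$ [GKZ, §10.1]. So $\mu^{-1}(D)$ is the moduli space $X(a,a+b)$ of $a+b$ points in linearly general position in $\mathbb P^{a-1}$. Therefore, as $k\to\infty$,
$$\operatorname{mldeg}M_{a,b,k}\sim|\chi(X(a,a+b))|\binom{a+b-2}{a-1}^{k}.\tag{7}$$

We now prove Theorem 5.

### 6.1 The ML degrees

Take $a=3$, so that $m$ is even. We compute a few strata directly and recover the others from the symmetry of $M_{3,b,k}$ in $b$ and $k$. Rodriguez and Wang [RW] use symmetry in a similar way for matrices of rank two.

A point of $Q$ is a configuration of labelled points $p_1,\dots,p_b$ in the torus of $\mathbb P^2$, up to translation. Let $\ell_i$ be the line dual to $p_i$. By (3) and (T2), $\mu$ is the Euler characteristic of the complement of $\bigcup\ell_i$ in the torus of the dual plane. In particular, repeated points do not affect $\mu$.

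Let $F_b(k)$ be the integral of $\mu^k$ over the configurations of $b$ *distinct* points. Sorting configurations by which points coincide gives
$$\operatorname{mldeg}M_{3,b,k}=\begin{cases}1+F_2(k)&b=2,\\ 1+3F_2(k)+F_3(k)&b=3,\\ 1+7F_2(k)+6F_3(k)+F_4(k)&b=4.\end{cases}\tag{8}$$
Fixing $p_1$ and adding the other points one at a time gives $F_b(0)=(-1)^{b-1}(b-1)!$.

Give a pair of distinct points *colour* $i\in\{1,2,3\}$ if the line through them contains the $i$-th coordinate point. In affine coordinates $(x,y)$, the three colours mean equal $x$, equal $y$, and equal $x/y$. A pair has at most one colour. If two sides of a triangle have the same colour, so does the third.

The lines $\ell_i$ and $\ell_j$ meet in the torus exactly when the pair $p_i,p_j$ is uncoloured. Each $\ell_i$ has Euler characteristic $-1$ in the torus. So for distinct points
$$\mu=b+\sum_{\lambda}\big(\#\{i:p_i\in\lambda\}-1\big),\tag{9}$$
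where $\lambda$ runs over the lines spanned by uncoloured pairs. In particular $b\le\mu\le\binom{b+1}2$. All parameters below range over $\mathbb C^*$.

**Two points.** The coloured pairs form three copies of $\mathbb C^*\setminus\{1\}$, and $F_2(0)=-1$. Hence
$$F_2(k)=2\cdot3^k-3\cdot2^k.$$

**Three points.** We have $\mu=3$ exactly when all sides are coloured. There are two cases.

- The triangle is monochrome. There are $3$ colourings, each with normal form $(1,1),(s,1),(t,1)$ and $\chi=2$.
- The triangle is *rainbow*, meaning that it uses all three colours. There are $6$ colourings, each with normal form $(1,1),(s,1),(s,s)$ and $\chi=-1$.

So $\chi\{\mu=3\}=0$. Next, $\operatorname{mldeg}M_{3,3,1}=1$ and $\operatorname{mldeg}M_{3,3,2}=1+F_2(3)=31$. By (8), $F_3$ takes the values $2,0,12$ at $k=0,1,2$. This Vandermonde system determines the coefficients of $4^k,5^k,6^k$:
$$F_3(k)=26\cdot6^k-60\cdot5^k+36\cdot4^k.$$
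With (8), this proves the formula for $M_{3,3,k}$.

**Four points.** By (9), $\mu=4$ means that no pair is uncoloured, and $\mu=5$ means that exactly one is. For $\mu=6$, either exactly two pairs are uncoloured, or exactly three are and they form a collinear triple.

The table lists the graphs of coloured pairs allowed by the triangle rule. The column # counts their labelled colourings. The column $\chi$ gives the Euler characteristic of the stratum of one such colouring. In each normal form the first point is $(1,1)$.

| $\mu$ | coloured pairs | # | other three points | conditions | $\chi$ |
|---|---|---|---|---|---|
| 4 | all, in one colour | 3 | $(s,1),(t,1),(u,1)$ | $1,s,t,u$ distinct | $-6$ |
| 4 | all, each colour on two disjoint pairs | 6 | $(-1,1),(-1,-1),(1,-1)$ | none | $1$ |
| 5 | a monochrome and a rainbow triangle | $6\cdot12$ | $(s,1),(s,s),(t,1)$ | $1,s,t$ distinct | $2$ |
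| 5 | two rainbow triangles | $6\cdot6$ | $(s,1),(s,s),(1,s)$ | $s\ne\pm1$ | $-2$ |
| 6 | 4-cycle in two colours | $3\cdot6$ | $(s,1),(s,t),(1,t)$ | $s,t,st,s/t\ne1$ | $4$ |
| 6 | 4-cycle in three colours | $3\cdot12$ | $(s,1),(s,t),(t,t)$ | $1,s,t$ distinct | $2$ |
| 6 | monochrome triangle and pendant edge | $12\cdot6$ | $(s,1),(t,1),(1,1/u)$ | $1,s,t,u$ distinct | $-6$ |
| 6 | rainbow triangle and pendant edge | $12\cdot6$ | $(s,1),(s,s),(1,t)$ | $s,t,st,s/t\ne1$ | $4$ |
| 6 | three-coloured star with collinear leaves | $4\cdot6$ | $(1+\frac1s,1),(1,1+\frac1t),(1+\frac1{s+t},1+\frac1{s+t})$ | $s,t,s+t\notin\{0,-1\}$ | $4$ |

The conditions $s,t,st,s/t\neq1$ remove four subtori through $(1,1)$, two of which also meet at $(-1,-1)$. This gives $\chi=3+1$. The last row is the complement in $\mathbb C^2$ of six lines with three triple points and three double points. This gives $\chi=1-6+6+3$.

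Summing the rows, the loci $\mu=4,5,6$ have Euler characteristics $-12,\ 72,\ 96$.

By symmetry and the cases already proved, $\operatorname{mldeg}M_{3,4,k}$ equals $1,115,5755$ for $k=1,2,3$. By (8), $F_4$ takes the values $-6,0,0,3024$ at $k=0,1,2,3$. This Vandermonde system determines the remaining four coefficients:
$$F_4(k)=1272\cdot10^k-4224\cdot9^k+4878\cdot8^k-2088\cdot7^k+96\cdot6^k+72\cdot5^k-12\cdot4^k .$$
With (8), this proves the formula for $M_{3,4,k}$.

### 6.2 The degree of $M_{3,3,k}$

Here $m=4$ and $D=6$. The graph $K_{3,3}$ has $81$ spanning trees. Theorems 1 and 4 give $81=2\cdot 6+e_2$, so $e_2=69$.

Let $E$ be the product of the determinant and the nine $2\times2$ minors of a $3\times3$ matrix $(x_{ij})$. It has degree $21$, and its Newton polytope is a translate of $\Sigma_A$.

**The coefficient $e_3$.** By (6), $e_3=3N(1,1,2)$. By Lemma 7 and (T5), $N(1,1,2)$ is the mixed volume of two copies of $\Sigma_A$ and six copies of the standard simplex. By (T5) again, it is the number of common zeros in $\mathbb T$ of two generic translates of $E$ on a generic plane in $\mathbb P^8$.

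By Bézout's theorem there are $21^2=441$ common zeros on the whole plane. We subtract those outside $\mathbb T$. The common zeros with exactly one vanishing coordinate have codimension at least three in $\mathbb P^8$, so the plane misses them. The plane contains no point with three vanishing coordinates, and it contains $36$ points with two.

- At $18$ of these points the two coordinates lie in different rows and columns. No factor of $E$ vanishes there.
- At the other $18$, the two coordinates share a row or a column. Exactly the two $2\times2$ minors containing both vanish. The two curves then have nodes with no common tangent, so they meet with multiplicity $4$.

Hence $N(1,1,2)=441-72=369$ and $e_3=1107$.

**The coefficient $e_4$.** Up to translation,
$$\Sigma_A=P+\sum_{i,j}[0,\beta_{ij}].$$
Here $P$ is the Birkhoff polytope, and $\beta_{ij}$ is the circuit supported off row $i$ and column $j$.

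Choose signs so that $\beta_{ij}=\alpha_i\otimes\alpha_j$, where $\alpha_1=(0,1,-1)$, $\alpha_2=(-1,0,1)$ and $\alpha_3=(1,-1,0)$. The $\beta_{ij}$ generate $\ker_{\mathbb Z}A$, and their relations are generated by the vanishing of their row and column sums. So they form a Gale dual of the totally unimodular matrix $A$. Their bases are the complements of the spanning trees of $K_{3,3}$, and each is a lattice basis.

Adding a primitive segment to a polytope increases its Euclidean lattice volume by that of its projection along the segment. Iterating gives
$$\operatorname{Vol}(\Sigma_A)=\sum_{S\text{ independent}}\frac{4!}{(4-|S|)!}\operatorname{Vol}(P/S),$$
where $P/S$ is the projection of $P$ along the span of $\{\beta_{ij}:ij\in S\}$. The projections are read off from the six permutation matrices.

| type of $S$ | number | coordinates on the quotient | $P/S$ | $\operatorname{Vol}$ |
|---|---|---|---|---|
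| empty | 1 | all | $P$ | 3 |
| $\{33\}$ | 9 | $x_{13},x_{31},x_{33}$ | pyramid over a unit square | 2 |
| $\{11,12\}$ | 18 | $x_{11},x_{12}$ | unit triangle | 1 |
| $\{11,22\}$ | 18 | $x_{12},x_{21}$ | unit square | 2 |
| independent triple within row $i$ $\cup$ column $j$ | 72 | $x_{ij}$ | $[0,1]$ | 1 |
| $\{11,22,33\}$ | 6 | $x_{12}-x_{21}$ | $[-1,1]$ | 2 |
| basis | 81 | none | point | 1 |

Therefore
$$e_4=3+4\cdot18+12\cdot54+24\cdot84+24\cdot81=4683 .$$
This completes the proof of Theorem 5. ∎

**Independent checks.** The degree formula gives $2457$ at $k=3$, the value reported in [BM]. By (7), the leading coefficients $26$ and $1272$ must be the Euler characteristics of $X(3,6)$ and $X(3,7)$, and they agree with the known values [Ag]. None of these three numbers was used in the proofs.

## References

[ABB] C. Améndola, N. Bliss, I. Burke, C. Gibbons, M. Helmer, S. Hoşten, E. Nash, J. Rodriguez, D. Smolkin, *The maximum likelihood degree of toric varieties*, J. Symbolic Comput. 92 (2019), 222–242.

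[Ag] D. Agostini, T. Brysiewicz, C. Fevola, L. Kühne, B. Sturmfels, S. Telen, with an appendix by T. Lam, *Likelihood degenerations*, Adv. Math. 414 (2023), 108863.

[Be] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975), 183–185.

[BM] T. Brysiewicz, A. Maraj, *Lawrence lifts, matroids, and maximum likelihood degrees*, Algebr. Stat. 16 (2025), 217–242; arXiv:2310.13064.

[CHKO] O. Clarke, S. Hoşten, N. Kushnerchuk, J. Oldekop, *Matroid stratification of ML degrees of independence models*, Algebr. Stat. 15 (2024), 199–223.

[Da] A. Dall, *Matroids: h-vectors, zonotopes, and Lawrence polytopes*, PhD thesis, 2015.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994. The first number in each citation is the chapter.

[HRS] B. Huber, J. Rambau, F. Santos, *The Cayley trick, lifting subdivisions and the Bohne–Dress theorem on zonotopal tilings*, J. Eur. Math. Soc. 2 (2000), 179–198.

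[HS] J. Huh, B. Sturmfels, *Likelihood geometry*, Lecture Notes in Math. 2108 (2014), 63–117.

[Hu] J. Huh, *The maximum likelihood degree of a very affine variety*, Compos. Math. 149 (2013), 1245–1266.

[Kl] S. Kleiman, *The transversality of a general translate*, Compos. Math. 28 (1974), 287–297.

[Mo] L. Moci, *A Tutte polynomial for toric arrangements*, Trans. Amer. Math. Soc. 364 (2012), 1067–1088.

[MS] E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[RW] J. I. Rodriguez, B. Wang, *The maximum likelihood degree of mixtures of independence models*, arXiv:1505.06536.

[SS] F. Santos, B. Sturmfels, *Higher Lawrence configurations*, J. Combin. Theory Ser. A 103 (2003), 151–164.

[TW] S. Telen, M. Wiesmann, *Euler stratifications of hypersurface families*, arXiv:2407.18176.

[Vi] O. Viro, *Some integral calculus based on Euler characteristic*, Lecture Notes in Math. 1346 (1988), 127–138.
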